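\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ku}{{\Bbbk}}
\newcommand{\ot}{\otimes}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\ev}{{\mathrm{ev}}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\smod}{\operatorname{smod}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Sym}{\operatorname{Sym}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\begin{document}

\title[Module categories coming from projective varieties]
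{Module categories and blocks of pointed Hopf algebras coming from
arbitrary projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic zero, a cone over any
projective variety is realized, up to an affine factor, as the support
variety of a simple module over a finite-dimensional pointed Hopf algebra.
The corresponding blocks are computed, and they form a family of exact module
categories.
\end{abstract}

\maketitle

\section{Introduction}

An exact module category over a finite tensor category \cite{EO} consists of
an Abelian category and an action on it. Classification results usually list
the actions by means of comodule algebras \cite{AM}. This is done in \cite{M}
for quantum linear spaces and in \cite{NSS} for $u_q(\mathfrak{sl}_2)$. In
general, exact indecomposable module categories correspond to Lagrangian
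algebras in the center \cite{SY}. These descriptions leave open the question
of which Abelian categories occur. The first instance of this question, to
decide when the comodule algebra is simple, is raised in \cite[\S 4]{M}. A
closely related problem is to understand the blocks of finite-dimensional Hopf
algebras.

\medbreak

The familiar examples in characteristic zero suggest a very restricted answer.
The continuous families of Hopf algebras studied in \cite{EG} have duals that
are sums of Clifford algebras. For small quantum groups, under the usual
assumptions on the order of the root of unity, the support variety of a simple
module is the closure of a nilpotent orbit \cite{DNP}. It is true that, when
cohomology is finitely generated, each closed cone in the cohomological
variety is the support of \emph{some} module \cite{C}, \cite{FW}. But such
modules are built for this purpose, and they already exist over exterior
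algebras. The supports of the finitely many \emph{simple} modules are
invariants of the Hopf algebra itself.

\medbreak

The aim of this paper is to show that these invariants are as complicated as
arbitrary projective varieties, even for pointed Hopf algebras with Abelian
group of group-like elements. This is an instance of Murphy's law in the
spirit of \cite{V}.

More precisely, let $q=(q_1,\dots,q_n)$ be quadratic forms of rank at most $4$
on a vector space $U$ of dimension $r\geq1$. Put $m=n+2r$ and $q_k=0$ for
$n<k\leq m$. Let $K(q)$ be the superalgebra generated by the odd space $U$ and
by even central elements $\zeta_1,\dots,\zeta_m$, with relations
\begin{equation}\label{Kq}
u^2=\sum_{k=1}^m q_k(u)\,\zeta_k\quad (u\in U),\qquad \zeta_k^2=0 .
\end{equation}
We prove the following.
\begin{itemize}
\item There is a finite-dimensional pointed Hopf algebra $\overline H$,
depending only on $r$ and $n$, such that for every $q$ the $K(q)$-supermodules
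form an exact indecomposable module category over $\Rep(\overline H)$.
\item This category is also a block of a finite-dimensional pointed Hopf
algebra $H(q)$.
\item This block contains a simple module with support variety
$$\big(\{u\in U: q_1(u)=\dots=q_n(u)=0\}/\pm1\big)\times\Af^m .$$
\end{itemize}
As observed by Mumford \cite{Mu}, every projective variety is an intersection
of quadrics of rank at most $4$. We obtain our main result, Theorem
\ref{main}: \emph{for every projective variety $Y$ there is a
finite-dimensional pointed Hopf algebra with a simple module whose support
variety is the product of an affine cone over $Y$ and an affine space.} In
particular these supports need not be unirational or equidimensional, and
their singularities are arbitrary up to a smooth factor.

\medbreak

The Hopf algebras we use are only one step away from quantum linear spaces.
Their braiding has Cartan type $A_1\times\dots\times A_1\times
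A_3\times\dots\times A_3$ at the root of unity $-1$, and the quadrics are
stored in the linking parameters introduced in \cite{AS}. As Hopf algebras
they are covered by the classification of liftings \cite{AAG}, \cite{AG}; what
is new is their representation theory. We construct them directly and do not
use that classification. The link between Clifford algebras over polynomial
rings and intersections of quadrics is classical, see \cite{K}.

\medbreak

Section \ref{liftings} contains the construction of the Hopf algebras. In
Section \ref{modc} we compute one of their blocks and show how to choose the
parameters, which gives Theorem \ref{blocks}. In Section \ref{supports} we
determine the support varieties. The key step there is Proposition
\ref{image}, which describes the action of the cohomology ring on a simple
module without computing that ring.

\subsection{Preliminaries and notation}\label{prelim}

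The ground field $\ku$ is algebraically closed of characteristic zero, and
$i\in\ku$ is a square root of $-1$. Varieties are reduced and nonempty, but
may be reducible. We write $\Sym^{\ev}$ for the sum of the even symmetric
powers.

Tensor products of superalgebras and supermodules follow the sign rule, and
$[\,,\,]$ is the supercommutator. If $R$ is a superalgebra, $\smod R$ is the
category of finite-dimensional supermodules with even maps. It is the category
of modules over $R\#\ku\Zz_2$. If $R$ is a superbialgebra, then $R\#\ku\Zz_2$
is a bialgebra, the bosonization of $R$, and this identification is monoidal.
If $L\neq0$ is a finite-dimensional superspace, then $L\ot-$ is an equivalence
from $\smod R$ to $\smod(\End(L)\ot R)$. Every homogeneous ideal of
$\End(L)\ot R$ has the form $\End(L)\ot I$.

Let $Z$ be a commutative algebra, $N$ a vector space and $Q:N\to Z$ a
quadratic map. The Clifford superalgebra $\Cl_Z(N)$ is generated over the even
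central subalgebra $Z$ by the odd space $N$, with relations $y^2=Q(y)$ for
$y\in N$. The ordered square-free monomials in a basis of $N$ form a
$Z$-basis.

For an augmented superalgebra $R$ we put $\Ec(R)=\Ext^*_R(\ku,\ku)$, computed
in ordinary modules. It inherits a parity grading, and the even part
$\Ec(R)^{\ev}$ is the Ext algebra of $\ku$ in supermodules.

If $H$ is a finite-dimensional Hopf algebra and $N$ is an $H$-module,
tensoring with $N$ gives an algebra map
$$H^*(H,\ku)\to\Ext^*_H(N,N),\qquad \gamma\mapsto\gamma\ot N .$$
The \emph{support variety} $\Vc_H(N)$ is the spectrum of the image of this map
modulo nilpotents.

\medbreak

We shall use the standard operators attached to a deformation, which go back
to \cite{E}. Let $y$ be an even central element of a superalgebra $\widehat R$
whose annihilator is $y\widehat R$, and set $R=\widehat R/(y)$. A linear
section $\varsigma:R\to\widehat R$ defines a Hochschild cocycle
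$c:R\ot R\to R$ by
$$\varsigma(h)\varsigma(h')-\varsigma(hh')=y\,c(h,h').$$
For each module $N$ this gives a central element $\chi_y(N)\in\Ext^2_R(N,N)$.
These classes are compatible with restriction along maps of pairs
$(\widehat R,y)$ and with the equivalences $L\ot-$. Also
$\chi_{\lambda y}=\lambda^{-1}\chi_y$ for $\lambda\in\ku^\times$. If $y$ is an
even central non-zero-divisor in the augmentation ideal of $\widetilde R$, and
$\widehat R=\widetilde R/(y^2)$, the change of rings spectral sequence has two
rows and yields an exact sequence
\begin{equation}\label{gysin}
\cdots\to\Ec^{d-2}(R)\xrightarrow{\ \chi_y(\ku)\ }\Ec^d(R)\to
\Ec^d(\widetilde R)\to\Ec^{d-1}(R)\to\cdots .
\end{equation}

\section{A family of liftings}\label{liftings}

\subsection{Generators and relations}

Let $m\geq1$ and $X=X_1\oplus\dots\oplus X_m$, where $X_k$ has basis
$a_k,b_k$. Let $\omega_k$ be the alternating form on $X$ such that
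$\omega_k(a_k,b_k)=1$ and $\omega_k(X_l,X)=0$ for $l\neq k$. Fix three
subspaces $V_0,V_1,V_2\subseteq X^*$, and let $V=V_0\oplus V_1\oplus V_2$ be
their external direct sum.

\begin{defi}
Let $\widetilde\bH$ be the superalgebra generated by even elements
$t,s_1,\dots,s_m$, odd elements $e_1,\dots,e_m$ and the odd spaces $X$, $V$,
with the following relations.
\begin{enumerate}
\item[(R1)] $t$ is central, $t^4=1$, $s_k^2=1$, $s_ke_k=-e_ks_k$, and $s_k$
commutes with all the other generators.
\item[(R2)] $[e_k,V]=0$, and $[e_k,e_l]=0=[e_k,X_l]$ for $k\neq l$.
\item[(R3)] $e_k^2=\frac12(1-t^2)$.
\item[(R4)] $[X,X]=0=[V,V]$, and $[v,x]=v(x)(1-t^js_k)$ for $v\in V_j$,
$x\in X_k$.
\item[(R5)] $z_x^2=0$ for all $x\in X_k$, where $z_x=[x,e_k]$.
\end{enumerate}
Put $w_k=[a_k,z_{b_k}]$, and define
$$\bH=\widetilde\bH/(w_1^2,\dots,w_m^2),\qquad H=\bH\#\ku\Zz_2 .$$
\end{defi}

When $k$ is fixed we shall omit it from $a_k,b_k,e_k,s_k,w_k$. Note that $z_x$
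is even, $w$ is odd, and both anticommute with $s$.

\begin{lema}\label{identities}
Let $x\in X_k$ and $v\in V_j$. The following assertions hold in
$\widetilde\bH$.
\begin{enumerate}
\item $z_x$ commutes with $x$ and $e$. Moreover $z_az_b=-z_bz_a$ and
$w=-[b,z_a]$.
\item $w$ anticommutes with $a,b,z_a,z_b$, and $[e,w]=2z_az_b$.
\item $[v,z_x]=2t^jv(x)\,es$ and $[v,w]=2t^j\big(v(a)z_b-v(b)z_a\big)s$.
\item $w^2$ is central.
\end{enumerate}
\end{lema}

\begin{proof}
The first claim of (1) holds because $x^2$ and $e^2$ are central. The other
two are the polarizations of $z_x^2=0$ and $[x,z_x]=0$.

For (2), we have $aw+wa=[a^2,z_b]=0$ and $wz_b+z_bw=[a,z_b^2]=0$. The same
argument applies to $w=-[b,z_a]$. Since $e$ commutes with $z_b$, we get
$[e,w]=[z_a,z_b]=2z_az_b$.

For (3), apply the odd derivation $[v,-]$ to the definitions of $z_x$ and $w$.
We obtain $[v,z_x]=v(x)[1-t^js,e]=2t^jv(x)es$, and then
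$$[v,w]=v(a)[1-t^js,z_b]-2t^jv(b)[a,es]=2t^jv(a)z_bs-2t^jv(b)z_as .$$

Finally, $w$ commutes up to sign with all generators other than $e$ and those
in $V$. By (2) and (3), $w$ commutes with $[e,w]$ and $[v,w]$. Hence $w^2$
also commutes with $e$ and $v$.
\end{proof}

\subsection{The coproduct}

\begin{prop}\label{hopf}
The superalgebras $\widetilde\bH$ and $\bH$ are superbialgebras, with $t$ and
the $s_k$ group-like and
$$\Delta(x)=x\ot1+s_k\ot x,\quad \Delta(e_k)=e_k\ot1+t\ot e_k,\quad
\Delta(v)=v\ot1+t^j\ot v$$
for $x\in X_k$, $v\in V_j$. In $\widetilde\bH$ one has
\begin{equation}\label{w2}
\Delta(w_k^2)=w_k^2\ot1+t^2\ot w_k^2 .
\end{equation}
The bosonization $H$ is a finite-dimensional pointed Hopf algebra with Abelian
group of group-like elements.
\end{prop}

\begin{proof}
It is clear that $\Delta$ respects (R1). Let $y,y'$ be odd elements with
$\Delta(y)=y\ot1+g\ot y$ and $\Delta(y')=y'\ot1+g'\ot y'$, where $g$ commutes
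with $y'$ and $g'$, and $g'$ commutes with $y$. Then
$$\Delta([y,y'])=[y,y']\ot1+gg'\ot[y,y'].$$
The element $1-gg'$ satisfies the same equation, so $\Delta$ respects (R2),
(R3) and (R4). Next,
$$\Delta(z_x)=z_x\ot1+st\ot z_x+2es\ot x .$$
Since $z_x$ commutes with $x$ and $e$ and anticommutes with $s$, the three
summands anticommute pairwise. The last one has square zero. Hence
$\Delta(z_x)^2=z_x^2\ot1+t^2\ot z_x^2$, and $\Delta$ respects (R5).

Taking the commutator of $\Delta(a)$ and $\Delta(z_b)$ we find
$$\Delta(w)=w\ot1+t\ot w+2z_as\ot b-2z_bs\ot a+4e\ot ab .$$
The last three summands have square zero. By Lemma \ref{identities} the
anticommutators of distinct summands vanish, except for
$$[w\ot1,\,4e\ot ab]=8z_az_b\ot ab,\qquad
[2z_as\ot b,\,-2z_bs\ot a]=-8z_az_b\ot ab .$$
These cancel. This proves \eqref{w2}, and therefore $\bH$ is a
superbialgebra. The bialgebra $H$ is generated by a finite Abelian group of
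group-like elements together with skew-primitive elements relative to this
group. Thus it is a pointed Hopf algebra with this group.

To bound the dimension, filter $\bH$ as follows. Give degree $0$ to $t$ and
the $s_k$, degree $1$ to the $z_{a_k},z_{b_k}$, and degree $2$ to the
$a_k,b_k,e_k,w_k$ and to a basis of $V$. By the relations and Lemma
\ref{identities}, in the associated graded algebra all these generators
commute up to sign, and those of positive degree have square zero. So $\bH$ is
finite-dimensional.
\end{proof}

\section{Module categories coming from quadrics}\label{modc}

Since $t$ is central and $t^4=1$, the algebra $H/(t-i)$ is a direct factor of
$H$. We now describe its modules.

\subsection{A Clifford algebra}

Let $E=X^+\oplus X^-$ be the sum of two copies of $X$. We write its elements
as $x^++y^-$ with $x,y\in X$. Define a pairing between $V$ and $E$, and
quadratic forms $q_k$ on $E$, by
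\begin{equation}\label{pairing}
\langle v,x^++y^-\rangle=v(x-i^jy)\quad(v\in V_j),\qquad
q_k(x^++y^-)=\omega_k(x,y).
\end{equation}
Put $\widetilde Z=\ku[\zeta_1,\dots,\zeta_m]$. From now on all Clifford
algebras are taken with respect to the quadratic map
$$Q:V\oplus E\to\widetilde Z,\qquad
Q(v+u)=\langle v,u\rangle+\sum_kq_k(u)\zeta_k,$$
or to its restrictions and reductions.

In $\widetilde\bH/(t-i)$ we have $e_k^2=s_k^2=1$ and $s_ke_k=-e_ks_k$. These
are defining relations for $\End(\ku^{1|1})$. Let
$M=\End(\ku^{1|1})^{\ot m}=\End(L)$ be the matrix superalgebra with generators
$e_k,s_k$, $1\leq k\leq m$.

\begin{prop}\label{clifford}
There is an isomorphism of superalgebras
$$\widetilde\bH/(t-i)\simeq M\ot\Cl_{\widetilde Z}(V\oplus E)$$
that fixes $e_k$, $s_k$ and $V$, and maps $x\in X_k$ to $x^++s_kx^-$. It maps
$w_k^2$ to $-4\zeta_k^2$.
\end{prop}

\begin{proof}
First impose only $t=i$, (R1), (R2) and (R3). For $x\in X_k$ put
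\begin{equation}\label{xpm}
x^+=\tfrac12(x-e_kxe_k),\qquad x^-=\tfrac12s_k(x+e_kxe_k).
\end{equation}
These elements supercommute with all $e_l,s_l$, and $x=x^++s_kx^-$. Conversely,
let $T$ be the tensor algebra of $V\oplus E$. In $M\ot T$ the element
$x^++s_kx^-$ satisfies the relations imposed on $x$, and \eqref{xpm} recovers
$x^\pm$ from it. So the superalgebra defined by these relations is $M\ot T$.

Each remaining relation is equivalent to the vanishing of its coefficients in
$T$ with respect to a basis of $M$. For $x\in X_k$ we have
$$x^2=(x^+)^2+(x^-)^2+s[x^+,x^-],\qquad z_x=2sx^-e,\qquad z_x^2=4(x^-)^2.$$
Therefore (R4) and (R5) amount to
\begin{gather*}
(x^+)^2=(x^-)^2=[x^+,x^-]=0\quad(x\in X_k),\\
[X_k^+\oplus X_k^-,\,X_l^+\oplus X_l^-]=0\quad(k\neq l),\\
[V,V]=0,\qquad [v,u]=\langle v,u\rangle\quad(v\in V,\ u\in E).
\end{gather*}
The first line gives $[x^+,y^-]=\omega_k(x,y)\zeta_k$ for $x,y\in X_k$, where
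$$\zeta_k=[a^+,b^-]=-[b^+,a^-].$$
By the first expression $\zeta_k$ commutes with $a^+,b^-$, and by the second
one it commutes with $b^+,a^-$. The other two lines show that it commutes with
the remaining generators. Thus the relations above present
$\Cl_{\widetilde Z}(V\oplus E)$. Finally
$$w=2[a^++sa^-,\,sb^-e]=2(s\zeta_k+2a^-b^-)e,$$
whence $w^2=4(s\zeta_k+2a^-b^-)(-s\zeta_k+2a^-b^-)=-4\zeta_k^2$.
\end{proof}

Assume now that the pairing \eqref{pairing} embeds $V$ into $E^*$, and let
$U\subseteq E$ be the annihilator of $V$. For a quotient algebra $Z$ of
$\widetilde Z$ consider
$$K=\Cl_Z(U)\ \subseteq\ C=\Cl_Z(E)\ \subseteq\ D=\Cl_Z(V\oplus E).$$
Since $K$ supercommutes with $V$, it acts on $N/VN$ for every $D$-supermodule
$N$.

\begin{lema}\label{morita}
There is an isomorphism $D\simeq\End(L')\ot K$ of superalgebras over $Z$,
compatible with change of $Z$, such that the associated equivalence
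$\smod D\to\smod K$ is $N\mapsto N/VN$. The composite of $D\ot_C-$ with this
equivalence is restriction from $C$ to $K$.
\end{lema}

\begin{proof}
Choose a basis $(v_p)$ of $V$ and elements $f_p\in E$ with
$\langle v_p,f_{p'}\rangle=\delta_{pp'}$. The brackets of elements of $E$ lie
in $Z$. For $u\in U$ put
$$f_p'=f_p-\tfrac12\sum_{p'}[f_p,f_{p'}]\,v_{p'},\qquad
u'=u-\sum_p[u,f_p]\,v_p .$$
Then $[v_p,f'_{p'}]=\delta_{pp'}$ and $[v_p,v_{p'}]=[f'_p,f'_{p'}]=0$. These
are defining relations for a matrix superalgebra $\End(L')$, where $L'$ is
free of rank one over $\bigwedge V$. We choose the parity so that the line
$L'/VL'$ is even. The elements $u'$ supercommute with all $v_p,f'_p$, and
$(u')^2=Q(u)$. Since we have only made a change of $Z$-basis in
$Z\ot(V\oplus E)$, we get $D\simeq\End(L')\ot K$, with $u'$ corresponding to
$1\ot u$.

If $N=L'\ot N'$ then $N/VN=N'$, and $u$ and $u'$ act in the same way on this
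quotient. The last assertion follows from $D=\bigwedge V\ot C$.
\end{proof}

In the rest of the paper $K$, $C$ and $D$ are taken over
$Z=\widetilde Z/(\zeta_1^2,\dots,\zeta_m^2)$. Then $\bH/(t-i)\simeq M\ot D$,
and we have obtained an equivalence
\begin{equation}\label{Phi}
\Phi:\smod\big(\bH/(t-i)\big)\longrightarrow\smod K .
\end{equation}

\subsection{The choice of the parameters}

Let $q_1,\dots,q_n$ be quadratic forms of rank at most $4$ on a space $U$ of
dimension $r\geq1$. As in the Introduction, put $m=n+2r$ and $q_k=0$ for
$k>n$. The next lemma is the reason for using three spaces $V_j$.

\begin{lema}\label{choice}
There are injective linear maps $\varphi,\psi:U\to X$ and subspaces
$V_0,V_1,V_2\subseteq X^*$ such that
\begin{enumerate}
\item $\omega_k(\varphi u,\psi u)=q_k(u)$ for all $u\in U$ and all $k$;
\item $V\to E^*$ is injective, and the annihilator of $V$ in $E$ is
$\{(\varphi u)^++(\psi u)^-:u\in U\}$;
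\item $V_0+V_1+V_2=X^*$.
\end{enumerate}
\end{lema}

\begin{proof}
For $k\leq n$ write $q_k=l_1l_4-l_2l_3$ with $l_1,\dots,l_4\in U^*$. Let the
$X_k$-components of $\varphi$ and $\psi$ be $l_1a_k+l_2b_k$ and
$l_3a_k+l_4b_k$. For the other $2r$ values of $k$, let these components be the
pairs $(la_k,0)$ and $(0,la_k)$, where $l$ runs over a basis of $U^*$. Then
(1) holds, and $\varphi u+\psi u'=0$ implies $u=u'=0$.

Put $A_j=\varphi-i^j\psi$. Again $A_0u+A_2u'=0$ implies $u=u'=0$. Suppose that
$x,y\in X$ satisfy $x-i^jy=A_ju_j$ with $u_j\in U$, for $j=0,1,2$. From the
identities
$$x-iy=\tfrac{1+i}2(x-y)+\tfrac{1-i}2(x+y),\qquad
A_1=\tfrac{1+i}2A_0+\tfrac{1-i}2A_2$$
we deduce $(1+i)A_0(u_0-u_1)+(1-i)A_2(u_2-u_1)=0$. Hence $u_0=u_1=u_2$, and
$(x,y)=(\varphi u_0,\psi u_0)$.

Thus the spaces $A_j(U)^\perp\subseteq X^*$, mapped to $E^*$ by
\eqref{pairing}, span a subspace whose annihilator is the one required in
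(2). Choose $V_j\subseteq A_j(U)^\perp$ whose images have the same span and
form a direct sum. This proves (2). If $x\in X$ is annihilated by all the
$V_j$, then $x^+=(\varphi u)^++(\psi u)^-$ for some $u$. So $u=0$ and $x=0$,
which proves (3).
\end{proof}

We denote by $H(q)$ the Hopf algebra $H$ attached to these subspaces, and we
identify $U$ with the annihilator of $V$. Then $K$ is the superalgebra $K(q)$
of \eqref{Kq}.

\begin{teo}\label{blocks}
The pointed Hopf algebra $H(q)$ has dimension $2^{11m-r+3}$, and $\smod K(q)$
is equivalent to a block of $\Rep(H(q))$. The pointed Hopf algebra
$\overline H=H(q)/(t-1)$ depends, up to isomorphism, only on $r$ and $n$. The
category $\smod K(q)$ is an exact indecomposable module category over
$\Rep(\overline H)$.
\end{teo}

\begin{proof}
By \eqref{Phi}, $\smod K(q)$ is equivalent to the direct summand of
$\Rep(H(q))$ on which $t=i$. The algebra $K(q)$ is local, so the simple
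supermodules are the even and the odd line. They have a nonsplit extension,
because $K(q)$ maps onto $\bigwedge U$ and $U\neq0$. Hence this summand is a
block.

The algebra $H(q)/(t-i)$ has dimension $2\cdot4^m\cdot2^m\cdot2^{4m+\dim V}$,
and $\dim V=4m-r$. By \cite{NZ}, $H(q)$ is free over the group algebra of
$\langle t\rangle\simeq\Zz_4$, so its dimension is four times this number.

When $t=1$, the relations and the coproduct involve only the linear map
$V\to X^*$. This map is surjective by Lemma \ref{choice} (3), so up to an
isomorphism of $V$ it is determined by $m$ and $\dim V$.

Since $t$ is group-like, the modules with $t=i$ are stable under tensoring
with the modules with $t=1$. A projective $\overline H$-module is projective
over $H(q)$, and so is its tensor product with any module. This gives
exactness. The module category is indecomposable because it is so as an
Abelian category.
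\end{proof}

\section{Support varieties of simple modules}\label{supports}

We keep the above data and write $H=H(q)$. Let $S$ be the simple $H$-module
with $\Phi(S)=\ku$, so that $\Ext^*_H(S,S)=\Ec(K)^{\ev}$. Let
$$\mathcal C=\{u\in U: q_1(u)=\dots=q_n(u)=0\},$$
with its reduced structure.

\subsection{Cohomology of the Clifford algebras}

Replacing the relation $\zeta_k^2=0$ by $\zeta_k^4=0$ and taking
$y=\zeta_k^2$ in subsection \ref{prelim}, we get classes
$\chi_k=\chi_y(\ku)$ in $\Ec^2(C)$ and in $\Ec^2(K)$. They correspond under
restriction. The odd parts of $\Ec^1(C)$ and $\Ec^1(K)$ are $E^*$ and $U^*$.

\begin{lema}\label{extC}
The algebra $\Ec(C)$ is commutative and is generated by $E^*$ and
$\chi_1,\dots,\chi_m$. The forms $q_k\in\Sym^2(E^*)$ vanish in it.
\end{lema}

\begin{proof}
Let $C_l$ be the Clifford algebra of $E$ over
$\widetilde Z/(\zeta_1^2,\dots,\zeta_l^2)$, so that $C_m=C$. The superalgebra
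$C_0$ is the enveloping algebra of a Lie superalgebra with odd part $E$ and
central even part spanned by the $\zeta_k$. Its Chevalley--Eilenberg complex is
the Koszul complex of $q_1,\dots,q_m\in\Sym(E^*)$. On $E$ these are nonzero
forms in disjoint sets of variables, so they form a regular sequence. Hence
$\Ec(C_0)=\Sym(E^*)/(q_1,\dots,q_m)$.

Suppose that $\Ec(C_{l-1})$ is generated by $E^*$ and
$\chi_1,\dots,\chi_{l-1}$. These classes come from $\Ec(C_l)$. By
\eqref{gysin} we get $\Ec(C_l)/(\chi_l)\simeq\Ec(C_{l-1})$, and so $\Ec(C_l)$
is generated by $E^*$ and $\chi_1,\dots,\chi_l$. The same induction shows that
the kernel of $\Ec^2(C)\to\Ec^2(C_0)$ is spanned by the $\chi_k$.

Grade $C$ by $\deg E=1$ and $\deg\zeta_k=2$. The $\chi_k$ have internal degree
$4$. The $q_k$ and the ordinary commutators of elements of $E^*$ lie in the
above kernel and have internal degree $2$, so they vanish. The $\chi_k$ are
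central, and the lemma follows.
\end{proof}

Since $E^*\to U^*$ is surjective, restriction to $K$ gives an algebra map
$$\rho:\Sym^{\ev}(U^*)[\chi_1,\dots,\chi_m]\longrightarrow\Ec(K)^{\ev}$$
whose image equals the image of $\Ec(C)^{\ev}\to\Ec(K)^{\ev}$.

\begin{lema}\label{kernel}
The image of $\rho$ modulo nilpotents is
$\ku[\mathcal C]^{\ev}[\chi_1,\dots,\chi_m]$, a polynomial ring over the even
degree part of the coordinate ring of $\mathcal C$.
\end{lema}

\begin{proof}
We must show that the radical of $\ker\rho$ consists of the polynomials that
vanish on $\mathcal C\times\Af^m$. The kernel contains the $q_k$, so one
inclusion follows from the Nullstellensatz.

For the other one, let $u\in\mathcal C$ and let $\alpha$ be an odd variable.
Since $u^2=0$, there is a map $\bigwedge(\alpha)\ot Z\to K$ of superalgebras
over $Z$ with $\alpha\mapsto u$. It is defined over $\widetilde Z$, so it is
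compatible with the classes $\chi_k$. Let $\alpha^*$ be the class of degree
one dual to $\alpha$. By the K\"unneth formula,
$\alpha^*,\chi_1,\dots,\chi_m$ generate a polynomial subalgebra of
$\Ec(\bigwedge(\alpha)\ot Z)$. The restriction of $\rho(F)$ is
$F(\alpha^*u,\chi_1,\dots,\chi_m)$. If $\rho(F)$ is nilpotent this polynomial
is zero, and so $F$ vanishes on $\{u\}\times\Af^m$.
\end{proof}

\subsection{The action of the cohomology ring}

\begin{prop}\label{image}
The image of $H^*(H,\ku)\to\Ext^*_H(S,S)=\Ec(K)^{\ev}$ equals the image of
$\rho$.
\end{prop}

\begin{proof}
Denote the first image by $I$. The proof has three steps.

\smallbreak

\emph{Step 1: $I$ is contained in the image of $\rho$.} Let $\bH'\subseteq\bH$
be generated by $t$, $X$ and all $s_k,e_k$. Its bosonization $H'$ is a Hopf
subalgebra of $H$, so $H\ot_{H'}-$ is exact by \cite{NZ}. By Proposition
\ref{clifford} and \eqref{xpm}, the direct factor of $\bH'$ where $t=i$ is
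$M\ot C\subseteq M\ot D$. By Lemma \ref{morita}, on this factor induction
corresponds to restriction from $C$ to $K$. In particular
$S\simeq H\ot_{H'}S'$, where $S'=L\ot\ku$.

For $H$-modules $N$ there is a natural isomorphism
$$H\ot_{H'}(N\ot S')\simeq N\ot(H\ot_{H'}S').$$
Apply it to a Yoneda extension representing $\gamma\in H^*(H,\ku)$. We see that
$\gamma\ot S$ is induced from a class in $\Ext^*_{H'}(S',S')=\Ec(C)^{\ev}$.
Thus $\gamma\ot S$ lies in the image of $\Ec(C)^{\ev}\to\Ec(K)^{\ev}$.

\smallbreak

\emph{Step 2: $I$ contains $\rho(\Sym^2U^*)$.} Let $f\in X^*$, and let $\tau$
be the odd operator on $\ku^{1|1}$ that maps the even basis vector to the odd
one and kills the latter. Make $\ku^{1|1}$ into an $\bH$-supermodule $N_f$ by
letting $x\in X$ act by $f(x)\tau$, letting $t$ and the $s_k$ act by $1$, and
letting $V$ and the $e_k$ act by $0$.

On $N_f\ot S$, the generators $t,s_k,e_k$ and the space $V$ act through the
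second factor, while $x$ acts by $f(x)\tau\ot1+1\ot x$. The operator
$\tau\ot1$ anticommutes with $1\ot e_k$. Hence, by \eqref{xpm}, $x^+$ acts by
$f(x)\tau\ot1+1\ot x^+$ and $x^-$ acts by $1\ot x^-$. It follows that
$\Phi(N_f\ot S)$ is $\ku^{1|1}$, with $u\in U$ acting by $f(\varphi u)\tau$.
The class of this extension is $f\varphi\in U^*\subseteq\Ec^1(K)$.

Splicing $N_f$ with the parity shift of $N_{f'}$ gives a class in
$H^2(H,\ku)$ whose image is $\pm(f\varphi)(f'\varphi)$. Since $\varphi$ is
injective, these products span $\Sym^2U^*$.

\smallbreak

\emph{Step 3: $I$ contains each $\chi_k$.} Put $y=w_k^2$. Let $\widehat H$ be
the bosonization of the quotient of $\widetilde\bH$ by $y^2$ and by the
$w_l^2$ with $l\neq k$. Then $\widehat H/(y)=H$. The element $y$ is central by
Lemma \ref{identities}, and it is nonzero in $\widehat H$ by Proposition
\ref{clifford}. By \eqref{w2}, the coproduct makes $\widehat H$ into a right
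$H$-comodule algebra in which $y$ is coinvariant. Multiplication by $y$
therefore induces a nonzero surjection of Hopf modules $H\to y\widehat H$. As
$H$ is a simple Hopf module, this map is bijective. So the classes $\chi_y(N)$
of subsection \ref{prelim} are defined for all $H$-modules $N$.

Since $H$ is finite-dimensional, it is a projective $H$-comodule, and we may
choose the section $H\to\widehat H$ to be colinear. Then the cocycle
$c:H\ot H\to H$ is colinear. Setting $\gamma=\varepsilon c$, this means that
$$c(h,h')=\gamma(h_{(1)},h'_{(1)})\,h_{(2)}h'_{(2)} .$$
Here $\gamma$ is a $2$-cocycle with trivial coefficients. The right-hand side,
acting on a module $N$, is the usual cocycle representing $\gamma\ot N$. Hence
$\chi_y(S)=\gamma\ot S\in I$.

Now apply Proposition \ref{clifford} and Lemma \ref{morita} over the ring in
which $\zeta_k^2=0$ is replaced by $\zeta_k^4=0$. They identify
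$\widehat H/(t-i)$ with the bosonization of $M\ot\End(L')\ot\widehat K$, where
$\widehat K$ is the Clifford algebra of $U$ over this ring. They send $y$ to
$-4\zeta_k^2$. Therefore $\chi_y(S)=-\frac14\chi_k$.

\smallbreak

The classes found in Steps 2 and 3 generate the image of $\rho$, and the
proposition is proved.
\end{proof}

We are ready to prove the main result of the paper.

\begin{teo}\label{main}
\begin{enumerate}
\item For every system $q$ of quadratic forms of rank at most $4$, the simple
$H(q)$-module $S$ has support variety
$$\Vc_{H(q)}(S)\simeq(\mathcal C/\pm1)\times\Af^m .$$
\item Let $Y\subseteq\mathbb P^N$ be any projective variety, given as the zero
set of forms of degree $d\geq1$. Let $\mathcal C_{2d}(Y)$ be the affine cone
over its $2d$-th Veronese embedding. There are a finite-dimensional pointed
Hopf algebra $H$ with Abelian group of group-like elements, a simple
$H$-module $S$ and an integer $m$ such that
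$$\Vc_H(S)\simeq\mathcal C_{2d}(Y)\times\Af^m .$$
\end{enumerate}
\end{teo}

\begin{proof}
Part (1) follows from Proposition \ref{image} and Lemma \ref{kernel}.

For (2), let $U$ have coordinates $y_\mu$ indexed by the monomials $\mu$ of
degree $d$ in $N+1$ variables. The cone over the $d$-th Veronese embedding of
$\mathbb P^N$ is the zero set of the forms $y_\mu y_\nu-y_{\mu'}y_{\nu'}$ with
$\mu\nu=\mu'\nu'$. They have rank at most $4$. The equations of $Y$ become
linear forms on $U$, and we add their squares to the list. For the resulting
system $q$ we have $\ku[\mathcal C]=\bigoplus_p\ku[Y]_{pd}$, where $\ku[Y]$ is
the homogeneous coordinate ring. Thus
$\ku[\mathcal C]^{\ev}=\bigoplus_p\ku[Y]_{2pd}$ is the coordinate ring of
$\mathcal C_{2d}(Y)$, and (1) applies.
\end{proof}

\begin{exa}
Let $q_1,q_2$ be general quadratic forms in four variables. Then $\mathcal C$
is the cone over an elliptic curve $Y\subseteq\mathbb P^3$. The support
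variety of $S$ is irreducible and has a dominant rational map to $Y$, so it is
not unirational.

In general, the complement of the vertex in $\mathcal C_{2d}(Y)$ is locally the
product of $Y$ and $\Af^1\setminus\{0\}$. Hence every singularity of a variety
appears, up to a smooth factor, on the support variety of a simple module.
\end{exa}

\begin{rmk}
The affine factor cannot be omitted in general. Under finite generation of
cohomology, the projectivized support of an indecomposable object is connected
\cite{C}, \cite{BPW}, whereas $Y$ may be disconnected.
\end{rmk}

\begin{rmk}
Since $\overline H$ is the direct factor of $H(q)$ that contains the trivial
module, both algebras have the same cohomology ring. So Theorem \ref{main} (1)
also computes the support of $S$ as an object of the module category of
Theorem \ref{blocks}. For fixed $r$ and $n$, all these supports occur over the
single tensor category $\Rep(\overline H)$.
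\end{rmk}

\begin{rmk}
The construction relies on the fact that, at the root of unity $-1$, one
skew-primitive element can be linked to arbitrarily many others. All the Hopf
algebras obtained have dimension a power of $2$. We do not know whether
Theorem \ref{main} (2) holds for Hopf algebras of odd dimension.
\end{rmk}

\end{document}
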